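\documentclass[a4paper,aps,amsmath,amssymb,pra]{revtex4}
\begin{document}

\title{Optimal bandwidth of quantum noise reduction in a cavity with a Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask over how wide a range of frequencies a quantum gas in a single-port cavity of linewidth $\kappa$ can hold the intensity noise of the reflected light below a fraction $s$ of shot noise. A Kerr medium, or a very stiff Bogoliubov mode, gives at most $\kappa\sqrt{s/(1-s)}$. We show that one Bogoliubov mode with a frequency of order $\kappa$ gives a band of width $b\kappa$, where $s=b^6/[b^6+(1+2b^2)^2]$. This is 10~dB of squeezing over a full linewidth, three times the Kerr value. We then optimize the linearized theory over all excitation spectra, temperatures, pump powers and detunings. For strong squeezing the largest total bandwidth is $(27/16)^{1/3}\kappa s^{1/6}$, and both the exponent and the constant are sharp. Undamped modes, in any number, reach only $\kappa s^{1/6}$. The remaining 19\% requires a gas that absorbs inside the squeezed band.
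\end{abstract}

\maketitle

\section{Introduction}

A cavity whose resonance depends on the stored intensity can reflect a beam that is quieter than the one sent in. This was shown for a Kerr medium near a turning point of bistability \cite{reynaud}, and then for a movable mirror \cite{fabre,mancini}. The collective motion of an ultracold gas can replace the mirror \cite{brennecke,murch}. Bhattacherjee \cite{source} showed that a Bogoliubov mode of a Bose-Einstein condensate (BEC) squeezes the output intensity, and found more squeezing when interactions raise the mode frequency $\omega_m$ above the linewidth $\kappa$. The influence of collisions was studied further in Ref.~\cite{dalafi}. Ponderomotive squeezing has since been observed with cold atoms \cite{brooks} and with solid resonators \cite{safavi,purdy}, including direct detection with several mechanical modes \cite{nielsen,malekzadeh}. A strong optical spring gives flat quadrature squeezing at frequencies well below the linewidth \cite{corbitt,aggarwal}.

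Depth is usually bought at the expense of bandwidth. If the noise must stay below a fraction $s$ of shot noise, a Kerr cavity or a parametric oscillator offers a band of order $\kappa s^{1/2}$. In parametric devices a second resonator improves the exponent to $1/4$, both for the inverse gain \cite{roy} and for the squeezing \cite{metelmann}. Filter synthesis \cite{naaman} and cascades of resonators \cite{wang} give flat responses by adding further cavities. A quantum gas offers a different resource. It has many excitations, all coupled to one optical mode, and their spectrum can be shaped by traps and interactions. To our knowledge, the largest bandwidth that this resource allows has not been determined.

In this work we determine it for the output intensity spectrum studied in Ref.~\cite{source}. We first express this spectrum, for an arbitrary gas, through a single analytic function. We then show that one Bogoliubov mode can cancel the cavity delay to leading order, which changes the exponent from $1/2$ to $1/6$ (Result 1). Finally we prove that no gas improves this exponent, and we find the best prefactor (Result 2). All statements refer to the linearized theory of one optical mode with one port and no internal loss.

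\section{Quantum Langevin equations for the cavity and the gas}

Consider $N$ atoms coupled dispersively to a standing wave $\cos kx$. In the frame of the pump,
\begin{equation}
H=H_{\rm gas}-\hbar\Delta_c\hat a^\dagger\hat a+\hbar U_0\hat a^\dagger\hat a\sum_{j=1}^N\cos^2kx_j+i\hbar\eta(\hat a^\dagger-\hat a).
\end{equation}
Here $\Delta_c$ is the pump-cavity detuning, $U_0$ the light shift per photon and $\eta$ the pump amplitude. The term $H_{\rm gas}$ contains the kinetic energy, the trap and the interactions, and is left arbitrary.

We write $\hat a\to a_s+\hat a$ with $a_s$ real. The mean lattice is absorbed into $H_{\rm gas}$, and the mean shift of the cavity into a detuning $\Delta$. Let $X=\hat a+\hat a^\dagger$ and $P=i(\hat a^\dagger-\hat a)$, and let $q$ be the fluctuation of $U_0a_s\sum_j\cos^2kx_j$. The linearized coupling is $\hbar qX$. With $\gamma=\kappa/2$,
\begin{equation}\label{langevin}
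\dot X=-\gamma X-\Delta P+\sqrt\kappa X_{\rm in},\qquad
\dot P=\Delta X-\gamma P-2q+\sqrt\kappa P_{\rm in}.
\end{equation}
The pump is coherent, so $X_{\rm in}$ and $P_{\rm in}$ have unit symmetrized spectra and no symmetrized cross-correlation.

The gas is taken to respond linearly about thermal equilibrium at a temperature $T$. The spectral representation of its susceptibility gives
\begin{equation}\label{chi}
q(\omega)=q_0(\omega)-\chi(\omega)X(\omega),\qquad
\chi(\omega)=\int_0^\infty\frac{d\mu(x)}{x^2-\omega^2}.
\end{equation}
The measure $\mu$ is positive, and it is finite by the $f$-sum rule. It carries the same information as the dynamic structure factor, whose imprint on cavity light is well known \cite{landig}. Its total weight is proportional to the photon number $a_s^2$. For $\omega>0$ the free fluctuation $q_0$ has the symmetrized spectrum $(2\bar n+1)\,{\rm Im}\chi$, where $\bar n=(e^{\hbar\omega/k_BT}-1)^{-1}$. Values on the real axis always mean limits from above.

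By a ``gas'' we mean any such $\mu$. Every $\mu$ is the response of some collection of harmonic modes. The single-mode model of Ref.~\cite{source} corresponds to
\begin{equation}\label{single}
\chi(\omega)=\frac{\chi(0)\,\omega_m^2}{\omega_m^2-\omega^2-i\Gamma_b\omega},
\end{equation}
where $\Gamma_b$ is the damping rate. A Kerr medium is the limit $\omega_m\to\infty$ at fixed $\chi(0)$.

\section{Dynamics of small fluctuations: stability and the intensity spectrum}

Define
\begin{equation}
W=\gamma^2+\Delta^2,\qquad Y(\omega)=-\frac{W+2\Delta\chi(\omega)}{\omega}.
\end{equation}
Equations (\ref{langevin}) and (\ref{chi}) give
\begin{equation}\label{X}
X=\frac{\sqrt\kappa\,[(\gamma-i\omega)X_{\rm in}-\Delta P_{\rm in}]+2\Delta q_0}{D(\omega)},\qquad
D(\omega)=-\omega(Y+\omega+i\kappa).
\end{equation}
The output field is $\hat a_{\rm out}=\sqrt\kappa\hat a-\hat a_{\rm in}$, and its mean is $a_s(\gamma+i\Delta)/\sqrt\kappa$. A photodiode therefore measures $X_I=(\gamma X_{\rm out}+\Delta P_{\rm out})/\sqrt W$. The first of Eqs.~(\ref{langevin}) gives $\sqrt WX_I=\gamma X_{\rm in}-\Delta P_{\rm in}+i\omega\sqrt\kappa X$. Inserting Eq.~(\ref{X}),
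\begin{equation}
\sqrt W X_I=\frac{\gamma(Y-\omega)X_{\rm in}-\Delta(Y+\omega)P_{\rm in}-2i\sqrt\kappa\,\Delta q_0}{Y+\omega+i\kappa}.
\end{equation}

Put $c=(\gamma^2-\Delta^2)/W$ and $d=-\kappa\Delta/W$, so that $c^2+d^2=1$. The two optical terms contribute $W(|Y|^2+\omega^2-2c\omega\,{\rm Re}Y)$ to the spectrum of the numerator. The gas contributes $2Wd\omega(2\bar n+1)\,{\rm Im}Y$. The zero-point part completes a square, and the intensity spectrum in units of shot noise is
\begin{equation}\label{SI}
S_I(\omega)=\frac{|Y-(c-id)\omega|^2+4\bar n\,d\,\omega\,{\rm Im}Y}{|Y+\omega+i\kappa|^2},\qquad\omega>0.
\end{equation}
For either sign of $\Delta$ we have $d\,{\rm Im}Y\ge0$. Temperature can thus only add noise. For $\Delta=0$ one finds $S_I=1$.

For red detuning, $\Delta<0$, we subtract the static response in Eq.~(\ref{chi}) and obtain
\begin{equation}\label{cauchy}
Y(\omega)=\int_{-\infty}^\infty\frac{dm(x)}{x-\omega}.
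\end{equation}
The measure $m$ is even. It equals $|\Delta|\,d\mu(x)/x^2$ for $x>0$, and has a point mass $m_0=W-2|\Delta|\chi(0)$ at the origin.

If $m_0<0$, then $D(iy)$ is real and changes sign for some $y>0$, so the system is unstable. If $m_0>0$, then ${\rm Im}Y\ge0$ in the upper half-plane and $D(0)=m_0$. In that case $D$ has no zero with ${\rm Im}\,\omega\ge0$, and the system is stable. The case $m_0=0$ is the turning point. For every stable red-detuned system, therefore,
\begin{equation}\label{mass}
m\ge0,\qquad\int dm=W.
\end{equation}
The total mass does not depend on the pump power or on the interactions. They only redistribute it. Conversely, every even positive $m$ of compact support with mass $W$ and $m_0>0$ comes from a stable system.

Where $Y$ is real, Eq.~(\ref{SI}) becomes
\begin{equation}\label{real}
S_I=\frac{(Y+\omega)^2-\kappa^2\omega Y/W}{(Y+\omega)^2+\kappa^2}.
\end{equation}
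A Kerr medium has $Y=-m_0/\omega$. The condition $S_I\le s$ then reads $(1-s)(\omega-m_0/\omega)^2\le\kappa^2(s-m_0/W)$. It holds on an interval of length at most
\begin{equation}\label{kerr}
B_{\rm Kerr}=\kappa\sqrt{s/(1-s)}.
\end{equation}
This value is reached at the turning point, where $S_I=\omega^2/(\omega^2+\kappa^2)$.

\section{Output intensity squeezing with one Bogoliubov mode}

For small detuning, $c\to1$ and $d\to0$, so the noise vanishes where $Y=\omega$. A Kerr medium at the turning point has $Y=0$ and misses this condition at first order in $\omega$. An undamped mode with $\omega_m=\gamma$ has instead $Y=\gamma^2\omega/(\gamma^2-\omega^2)=\omega+O(\omega^3)$. Its dispersion cancels the cavity delay, and $S_I\simeq\omega^6/4\gamma^6$. A somewhat higher $\omega_m$ turns this flat response into a wider one with equal ripples.

\medskip\noindent\textbf{Result 1.} \emph{For $b>0$ let}
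\begin{equation}\label{design}
s=\frac{b^6}{b^6+(1+2b^2)^2},\qquad\omega_m=\frac\kappa2\,\frac{1+2b^2}{\sqrt{1+b^2}}.
\end{equation}
\emph{(a) One undamped mode of frequency $\omega_m$, in the limit $m_0\to0^+$ and $\Delta\to0^-$, gives $S_I\le s$ for all $0<\omega\le b\kappa$.}

\noindent\emph{(b) Let $\Delta<0$ and $m_0\ge0$, and let the gas have no excitation below a frequency $B$. If $S_I\le s$ for all $0<\omega<B$, then $B\le b\kappa$.}
\medskip

In the derivations below we use units with $\gamma=1$, $\kappa=2$, and write $t=\omega^2$. Where $Y$ is real and positive, put $Y=W\omega/r$. Equation (\ref{real}) gives
\begin{equation}\label{ratio}
\frac{S_I}{1-S_I}=\frac{t\,[(W+r)^2-4r]}{4r(t+r)}.
\end{equation}
Let $\lambda=s/(1-s)=b^6/(1+2b^2)^2$. Since $W\ge1$, the inequality $S_I\le s$ implies
\begin{equation}\label{Q}
Q_t(r)\equiv t(r-1)^2-4\lambda r(t+r)\le0,
\end{equation}
and the two are equivalent in the limit $\Delta\to0$.

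One undamped mode at the turning point has $r=r_*(t)=\omega_m^2-t$. Expanding both sides shows that
\begin{equation}\label{cubic}
Q_t(r_*(t))=(t-t_1)^2(t-4b^2),\qquad t_1=\frac{b^2(1+2b^2)}{1+b^2}.
\end{equation}
This is nonpositive for $t\le4b^2$, where $r_*\ge1/(1+b^2)>0$. Part (a) follows.

For part (b), note that $m_0>0$ would give $S_I\to1$ as $\omega\to0$. Hence $m_0=0$, and $r=W/\int dm(x)/(x^2-t)$ is positive in the band. The Cauchy-Schwarz inequality and Eq.~(\ref{mass}) give $dr/dt\le-1$.

Suppose that $B>2b$. Since $4\lambda/t_1=4b^4(1+b^2)/(1+2b^2)^3<1$, the function $Q_t$ is convex in $r$ for $t\ge t_1$. Also $Q_t(1)<0$. At $t=t_1$ the value $r_*=1+2b^2>1$ is a root of $Q_t$, so Eq.~(\ref{Q}) forces $r(t_1)\le r_*(t_1)$. It follows that $r(t)\le r_*(t)$ for all larger $t$ in the band. Just above $t=4b^2$ we have $r_*<1$ and $Q_t(r_*)>0$. Convexity then gives $Q_t(r)>0$, which contradicts Eq.~(\ref{Q}). This proves part (b).

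The ratio of $b\kappa$ to the Kerr bandwidth is $2+1/b^2$. It exceeds two at every depth and diverges for strong squeezing. For $b=1$ we obtain 10~dB over a band $\kappa$, against $\kappa/3$ for a Kerr medium. For $b=1/2$ we obtain $s=1/145$, or 21.6~dB, over $\kappa/2$, against $\kappa/12$. A stiffer mode is thus not always better. For each depth there is a finite optimal $\omega_m$, and the interactions should be used to tune to it.

\section{Output intensity squeezing with an arbitrary gas: the bandwidth limit}

Result 1 leaves open whether one can do better with excitations inside the band, with several separate bands, or with blue detuning. To include all these possibilities, fix a detection range $\Omega>0$ and consider the set
\begin{equation}
\mathcal E=\{0<\omega\le\Omega:\ S_I(\omega)\le s\}.
\end{equation}
Let $B_{\max}(s)$ be the supremum of its total length $|\mathcal E|$ over all stable systems with the given $\kappa$. The measure $\mu$, the temperature and the detuning are all free.

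\medskip\noindent\textbf{Result 2.} \emph{As $s\to0$,}
\begin{equation}\label{main}
B_{\max}(s)=\left(\frac{27}{16}\right)^{1/3}\kappa\,s^{1/6}\left[1+O(s^{1/6})\right].
\end{equation}
\emph{The constant in the error term depends only on $\Omega/\kappa$. For red detuning one may take $\Omega=\infty$. If $\mu$ is restricted to be singular, as it is for any discrete set of undamped modes, the same holds with $(27/16)^{1/3}$ replaced by $1$.}
\medskip

By Eq.~(\ref{SI}), the task is to bound the set on which $Y$ stays close to $c\omega$. We first derive two inequalities for such sets, then apply them to the cavity, and finally construct a gas that reaches the bound.

\subsection{Two inequalities for response functions}

A Herglotz function is an analytic map of the upper half-plane into itself. Its slope is $\beta=\lim_{y\to\infty}F(iy)/iy$. If $\beta>0$, then for every $\epsilon>0$
\begin{equation}\label{weak}
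\left|\{x\in\mathbb R:|F(x)|\le\epsilon\}\right|\le4\epsilon/\beta.
\end{equation}
This is a classical inequality of Boole-Loomis type \cite{loomis}. We recall the argument, which also underlies known bounds on passive systems \cite{bernland}.

The function $\log(F-\epsilon)-\log(F+\epsilon)$ has an imaginary part between $0$ and $\pi$. Its boundary value $\pi\xi(x)$ is the angle under which the segment $[-\epsilon,\epsilon]$ is seen from the point $F(x)$. By Thales' theorem, $\xi\ge1/2$ almost everywhere on the set $|F|\le\epsilon$. The Poisson formula at $\omega=iy\to i\infty$ gives $\int\xi\,dx=2\epsilon/\beta$, and Eq.~(\ref{weak}) follows.

The function $Y-\omega$ has negative slope, so this argument does not apply to it. The following lemma covers that case and is the central step.

\medskip\noindent\textbf{Lemma.} \emph{Let $Y$ have the form (\ref{cauchy}) with $m$ even and positive, of total mass $w>0$. Let $\mathcal A=\{x>0:|Y(x)-x|\le\epsilon\}$. Then}
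\begin{equation}\label{lemma}
|\mathcal A|\le\left(\frac{27\epsilon w}{4}\right)^{1/3}+2\epsilon,\qquad
\int_{\mathcal A}x^2dx\le4\epsilon w+4\epsilon^3.
\end{equation}
\emph{If $m$ is singular, then $|\mathcal A|\le(4\epsilon w)^{1/3}+2\epsilon$.}
\medskip

To prove it, put $f=Y-\omega$. We first remove one zero of $f+\epsilon$. This is a case of the known factorization of generalized Nevanlinna functions \cite{desnoo}, and we derive what we need.

The Denjoy-Wolff theorem \cite{shapiro} states that an analytic self-map of the half-plane has an interior fixed point, or else a boundary fixed point with angular derivative at most one. Apply it to $Y+\epsilon$. The point at infinity is excluded, because it would require a slope of at least one, and $Y$ has slope zero. Hence there is a point $z$ with ${\rm Im}\,z\ge0$ such that
\begin{equation}
Y(z)+\epsilon=z,\qquad\int\frac{dm(x)}{|x-z|^2}\le1.
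\end{equation}
For nonreal $z$ the integral equals one, as the imaginary part of the first equation shows. Define a probability measure $\sigma$ as $dm/|x-z|^2$, plus a point mass at $z$ if the integral is less than one. Let
\begin{equation}
G(\omega)=\int\frac{d\sigma(x)}{x-\omega},\qquad\Pi(\omega)=(\omega-z)(\omega-\bar z),\qquad u={\rm Re}\,z.
\end{equation}
The identity $\Pi(x)-\Pi(\omega)=(x-\omega)(x+\omega-2u)$ shows that $\Pi G-f$ is constant. Letting $\omega\to z$ shows that the constant is $\epsilon$. Since $f$ is odd,
\begin{equation}\label{factor}
f+\epsilon=\Pi(\omega)G(\omega),\qquad f-\epsilon=\Pi(-\omega)\tilde G(\omega),
\end{equation}
where $\tilde G(\omega)=-G(-\omega)$. Both $G$ and $\tilde G$ are Herglotz functions.

Now let $\Phi=\log\tilde G-\log G$, whose imaginary part is bounded. On the real axis $\Pi>0$ almost everywhere and ${\rm Im}f\ge0$. The boundary value ${\rm Im}\Phi=\pi\xi$ is therefore again the angle under which $[-\epsilon,\epsilon]$ is seen from $f(x)$. Thus $\xi$ is even, $0\le\xi\le1$, and $\xi\ge1/2$ almost everywhere on $\mathcal A$.

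Along the imaginary axis $f=-\omega-w/\omega+o(1/\omega)$, so Eq.~(\ref{factor}) gives
\begin{equation}
\Phi=-\frac{4u-2\epsilon}{\omega}-\frac{2\epsilon w+\frac43{\rm Re}(z^3)-\frac23\epsilon^3}{\omega^3}+o(\omega^{-3}).
\end{equation}
Compare this with the Poisson formula ${\rm Im}\Phi(iy)=\int y\,\xi\,dx/(x^2+y^2)$. By monotone convergence the moments $M_n=\int_0^\infty x^n\xi\,dx$ obey two sum rules,
\begin{equation}
M_0=2u-\epsilon,\qquad M_2=\epsilon w+\tfrac23{\rm Re}(z^3)-\tfrac13\epsilon^3.
\end{equation}
The first shows that $u>0$, so ${\rm Re}(z^3)=u^3-3u({\rm Im}\,z)^2\le u^3$. Eliminating $u$,
\begin{equation}\label{moment}
M_2\le\epsilon w+\frac{(M_0+\epsilon)^3}{12}.
\end{equation}

Split $\xi$ into $\min(\xi,1/2)$ and the remainder. Both parts lie between $0$ and $1/2$. Call their integrals over $x>0$ respectively $p/2$ and $p'/2$, so that $p\ge|\mathcal A|$. Each part has the smallest second moment when it is packed against the origin. Hence $M_2\ge(p^3+p'^3)/6$, and Eq.~(\ref{moment}) becomes
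\begin{equation}
16p^3\le96\epsilon w+(p+2\epsilon+p')^3-16p'^3.
\end{equation}
The right side is largest at $p'=(p+2\epsilon)/3$. With $p_0^3=27\epsilon w/4$ this gives
\begin{equation}
p^3\le\tfrac89p_0^3+\tfrac19(p+2\epsilon)^3.
\end{equation}
If $p>p_0$, Minkowski's inequality yields $p\le p_0+9^{-1/3}(p-p_0+2\epsilon)$. Since $9^{-1/3}<1/2$, we get $p\le p_0+2\epsilon$, which is the first bound.

Next, $\xi\le1$ implies $M_0^3\le3M_2$, and H\"older's inequality gives $(M_0+\epsilon)^3\le2M_0^3+12\epsilon^3$. Equation (\ref{moment}) then gives $M_2\le2\epsilon w+2\epsilon^3$. The second bound follows because $\int_{\mathcal A}x^2dx\le2M_2$.

Finally, if $m$ is singular then $Y$ is real almost everywhere. So $\xi=1$ on $\mathcal A$ and $|\mathcal A|\le M_0$. Using $M_0^3\le3M_2$ in Eq.~(\ref{moment}) gives $M_0^3\le\frac34(4\epsilon w)+\frac14(M_0+\epsilon)^3$. The same Minkowski step, now with $4^{-1/3}<2/3$, gives the last bound. The lemma is proved.

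\subsection{Upper bound on the bandwidth}

Let $\rho=\sqrt s$ be small, and let $C$ denote absolute constants. In our units Eq.~(\ref{main}) claims that $B_{\max}=(27\rho/2)^{1/3}+O(\rho^{2/3})$.

On $\mathcal E$, Eq.~(\ref{SI}) and the triangle inequality give
\begin{equation}
(1-\rho)|Y-(c-id)\omega|\le\rho\,|(1+c-id)\omega+2i|=2\rho\sqrt{1-d\omega+\omega^2/W}.
\end{equation}
We now use $d\,{\rm Im}Y\ge0$ and $|d|\omega\le1+\omega^2/W$. It follows that on $\mathcal E$
\begin{equation}\label{tolerance}
|Y-c\omega|^2+d^2\omega^2\le\epsilon(\omega)^2,\qquad
\epsilon(\omega)=\frac{2\rho}{1-\rho}\sqrt{1+\omega^2/W},
\end{equation}
for $\Delta<0$. For $\Delta>0$ the same holds with $\epsilon(\omega)$ multiplied by $\sqrt2$.

When $|\Delta|\ge\rho^{1/3}$ we have $Wd^2=4\Delta^2/W\gg\rho^2$. The term $d^2\omega^2$ in Eq.~(\ref{tolerance}) then confines $\mathcal E$ to
\begin{equation}\label{confine}
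\omega\le C\rho W/|\Delta|.
\end{equation}
There are five ranges of detuning.

(i) $\rho^{1/3}\le|\Delta|\le2$. Equation (\ref{confine}) gives $|\mathcal E|\le C\rho^{2/3}$.

(ii) $\Delta\le-2$. Here $c\le-3/5$. On $\mathcal E$ we have $\omega\le C\rho\sqrt W$ and hence $\epsilon(\omega)\le C\rho$. The function $Y-c\omega$ is Herglotz with slope $|c|$, so Eq.~(\ref{weak}) gives $|\mathcal E|\le C\rho$.

(iii) $\Delta\ge2$. The function $-\omega^2Y=\omega(W+2\Delta\chi)$ is Herglotz with slope $W$. On $\mathcal E$ we have $\omega^2\le C\rho^2W$ and $|Y|\le\Omega+1$. Equation (\ref{weak}) gives $|\mathcal E|\le C\rho^2(\Omega+1)$.

(iv) $0<\Delta\le\rho^{1/3}$. The function $-\omega(Y-c\omega)=W+2\Delta\chi+ct$ is Herglotz in the variable $t=\omega^2$, with slope $c\ge1/2$. On $\mathcal E$ its modulus is at most $C\rho\,\Omega(\Omega+1)$. The image of $\mathcal E$ on the $t$ axis has length at least $|\mathcal E|^2$. Equation (\ref{weak}) thus gives $|\mathcal E|\le C(\Omega+1)\rho^{1/2}$.

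In these four ranges $|\mathcal E|$ is much smaller than $\rho^{1/3}$. The fifth range decides the optimum.

(v) $-\rho^{1/3}\le\Delta<0$. Both $W$ and $c$ equal $1+O(\rho^{2/3})$. We apply the lemma to $Y/c$, which has mass $W/c$ by Eq.~(\ref{mass}), and divide the frequency axis into three parts.

For $\omega\le\rho^{1/6}$ the tolerance is $\epsilon(\omega)/c=2\rho[1+O(\rho^{1/3})]$. By the first bound in Eq.~(\ref{lemma}), this part of $\mathcal E$ has length at most $(27\rho/2)^{1/3}+O(\rho^{2/3})$. For singular $\mu$ the bound is $2\rho^{1/3}+O(\rho^{2/3})$.

Next take the intervals $[x,2x]$ with $x=2^j\rho^{1/6}\le1/\rho$ and $j=0,1,\dots$. On each of them the tolerance is at most $C\rho(1+x)$, which is bounded. By the second bound in Eq.~(\ref{lemma}), each contains a part of $\mathcal E$ of length at most $C\rho(1+x)/x^2$. The sum over $j$ is $O(\rho^{2/3})$.

For $\omega\ge1/\rho$, Eq.~(\ref{tolerance}) requires $|Y|\ge\omega/2$, and so $|1/Y|\le2\rho$. The function $-1/Y$ is Herglotz with slope $1/W$. By Eq.~(\ref{weak}) this part has length at most $8\rho W$.

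Adding the three parts proves the upper bounds in Result 2. The range $\Omega$ entered only for blue detuning.

\subsection{A gas that reaches the bound}

For undamped modes the bound is reached by Result 1(a), since $b=s^{1/6}[1+O(s^{1/3})]$. For the general case, the proof of the lemma indicates what to look for. Equality needs $\xi=1$ on the lowest third of the band and $\xi=1/2$ on the rest. Accordingly we define
\begin{equation}
J(x)=\frac{x^4-6x^2-3}{8x},\qquad
F_*(x)=J(x)+\frac{(x^2-1)\sqrt{(x^2-1)(x^2-9)}}{8x}.
\end{equation}
The square root behaves as $x^2$ at infinity and is cut along $1\le|x|\le3$. It equals $-3$ at the origin, so $F_*$ is regular there.

Direct expansion gives $J^2-1=(x^2-1)^3(x^2-9)/64x^2$, that is, $F_*=J+\sqrt{J^2-1}$. For $0<x<1$ we have $J<-1$ and the second term is positive, so $-1<F_*<0$. On the upper side of both cuts, $|F_*|=1$ and ${\rm Im}F_*\ge0$. At infinity,
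\begin{equation}
h(x)\equiv F_*(x)-\frac{x^3-6x}{4}=-\frac{3}{4x}+O(x^{-3}).
\end{equation}
By Cauchy's formula, $h$ has the form (\ref{cauchy}) with the even positive density
\begin{equation}\label{density}
\frac{(x^2-1)^{3/2}(9-x^2)^{1/2}}{8\pi|x|},\qquad1<|x|<3,
\end{equation}
whose total mass is $3/4$.

For small $\ell>0$, combine this weak continuum with one undamped mode:
\begin{equation}
Y_0(\omega)=4\ell^3h(\omega/\ell)+\frac{(1-3\ell^4)\,\omega}{\omega_m^2-\omega^2},\qquad
\omega_m^2=\frac{1-3\ell^4}{1-6\ell^2}.
\end{equation}
The total mass is exactly one. For $0<\omega\le3\ell$ the second term equals $\omega+\omega^3-6\ell^2\omega+O(\ell^5)$. Therefore
\begin{equation}
Y_0-\omega=4\ell^3F_*(\omega/\ell)+O(\ell^5).
\end{equation}
Since $|Y_0+\omega+2i|\ge2$, Eq.~(\ref{SI}) with $c=1$ and $d=0$ gives $\sqrt{S_I}\le2\ell^3[1+O(\ell^2)]$ throughout this band. We can thus make $S_I$ uniformly smaller than $s$ with
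\begin{equation}
3\ell=(27\rho/2)^{1/3}\left[1-O(\rho^{2/3})\right].
\end{equation}

To obtain a strictly stable system at finite power, take $Y=(W-m_0)Y_0-m_0/\omega$ with $m_0>0$ and $\Delta<0$. This satisfies Eq.~(\ref{mass}). Fix any temperature and any $\omega_1>0$, and let $m_0,\Delta\to0$. The spectrum (\ref{SI}) converges uniformly on $[\omega_1,3\ell]$ to the one just found, because the thermal term carries the factor $d$. Hence $S_I\le s$ on $[\omega_1,3\ell]$ for small enough $m_0$ and $|\Delta|$. The same argument applies to the mode of Result 1(a), taken with a slightly smaller $b$. Since $\omega_1$ is arbitrary, Result 2 is proved.

\subsection{Experimental parameters}

The single-mode design needs $\omega_m$ comparable to $\kappa$. This regime has been reached with a BEC in a recoil-resolving cavity \cite{wolke}. The detuning need not be extremely small. Take $b=1$, so that $\omega_m=3\kappa/2\sqrt2$, and $\Delta=-0.05\kappa$. At the turning point the detuning adds $t(0.0201+0.02r)/18r$ to Eq.~(\ref{ratio}), which is at most $0.0134$ in the band. Hence $S_I\le0.111$, better than 9.5~dB, for all $0<\omega\le\kappa$. Writing $\chi(0)=2g^2/\omega_m$, the required coupling is $g\simeq1.2\kappa$, close to the coupling rates considered in Ref.~\cite{source}.

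With damping and a finite stability margin, Eq.~(\ref{single}) gives
\begin{equation}
Y=-\frac{m_0}{\omega}+\frac{(W-m_0)(\omega+i\Gamma_b)}{\omega_m^2-\omega^2-i\Gamma_b\omega}.
\end{equation}
For $b\le1$, Eq.~(\ref{SI}) then shows that the ideal spectrum is approached when
\begin{equation}
|\Delta|,\ \Gamma_b\ll\sqrt s\,\kappa,\qquad
\omega\gg\frac{m_0}{\sqrt s\,\kappa},\qquad
|\Delta|\,\Gamma_b\,k_BT/\hbar\ll s\kappa^3.
\end{equation}
Thermal noise can therefore be suppressed by reducing the detuning, at the price of a photon number that grows as $1/|\Delta|$. The margin $m_0$ sets the lower edge of the band. It must also be large enough for the linearization to remain valid near the turning point. A detection efficiency $\eta_d$ replaces $S_I$ by $1-\eta_d+\eta_dS_I$. Spontaneous emission and internal cavity loss are not included.

\section{Conclusions}

We have found the optimal relation between depth and bandwidth for strong intensity squeezing by a gas in a single-port cavity. One Bogoliubov mode, tuned according to Eq.~(\ref{design}), replaces the Kerr law $\kappa s^{1/2}$ by $\kappa s^{1/6}$ without any additional optical resonator. At every depth it gives the widest band starting from zero frequency among red-detuned gases with no excitation in that band. For strong squeezing no excitation spectrum improves on it by more than the factor $(27/16)^{1/3}\simeq1.19$. This factor is attained by adding the weak absorption profile (\ref{density}) on the upper two thirds of the band.

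The bound concerns direct detection in the linearized theory. It does not restrict homodyne detection at a freely chosen angle, or networks of several cavities. Two questions remain open: the exact optimum over absorbing gases at moderate squeezing, and a trap geometry that realizes the profile (\ref{density}) in a condensate.

\end{document}
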